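\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{The index of interacting Wilson quarks\\ and the critical mass of lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

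\begin{document}
\maketitle

\begin{abstract}
We prove that four-dimensional lattice QCD with two flavors of dynamical Wilson quarks has a critical bare mass at every sufficiently weak coupling. At this mass either the moments of the pion correlator diverge, or two phases coexist. For the plaquette action and the physical critical point, the first alternative implies that the pion mass tends to zero. There is a critical mass near each of the five values $0,-2,-4,-6,-8$, as in the phase diagram proposed by Aoki. Away from these values the pion is massive and the parity-flavor condensate vanishes. The phases are distinguished by an integer, which is defined by the $\eta$ invariant of a finite matrix and requires neither a smooth gauge field nor a spectral gap.
\end{abstract}

\section{Introduction}

Wilson's lattice formulation of QCD \cite{Wilson} breaks chiral symmetry, so light quarks are reached only by tuning the bare mass to a critical value which depends on the gauge coupling. This value is computed in perturbation theory and measured in simulations. To our knowledge its existence has not been proved at weak coupling, where the continuum limit is taken and where the long-distance behavior of the gauge field is not under mathematical control. In this work we prove it. Our starting point is the result of \cite{AFFMOY} that, for a fixed smooth gauge field, the family of Wilson Dirac operators parametrized by the mass carries an index without any chiral symmetry. We show that the topology of this family survives the integration over the gauge field in infinite volume, and that it forces a phase transition.

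First, we attach an integer to the Hermitian Wilson Dirac operator on the infinite lattice. It is half the $\eta$ invariant of the operator in a box, coupled to a hedgehog background. We show that it is independent of the size of the box and of its center as soon as the pion correlator has a finite moment of some order $\alpha>2$. Under a uniform bound on this moment, the distribution of the index depends continuously on the state.

Next we compute the index at weak coupling. Typical gauge fields contain a positive density of rough plaquettes, so the theorems for smooth fields do not apply. We repair the field near these plaquettes and expand the quark propagator around the repaired field. The denominators in the expansion are canceled by the quark determinant. When the mass is away from $0,-2,-4,-6,-8$, this shows that the pion is massive and that the index has its free value.

Then the two sides of each of these five values are compared. Their indices differ, while the theory in finite volume depends continuously on the mass. Hence, somewhere in between, either the moments of the pion correlator diverge or there is a state in which the index takes two values. The argument applies to any curve in the plane of the couplings, so the transition cannot be avoided by a detour through strong coupling.

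Several mathematical works are close to ours. The finite matrix that we use is the spectral localizer of Loring and Schulz-Baldes \cite{LSB}. Stoiber \cite{Stoiber} used it to prove continuity of the distribution of the index under a fractional moment hypothesis. Sec.~\ref{sec:index} gives a result of the same type under a hypothesis on the pion correlator. That a jump of an index forces delocalization was shown for random Landau Hamiltonians in \cite{GKS}, and index theory was used in \cite{VW} to exclude a mass gap in continuum QCD with massless quarks. In our problem the distribution of the gauge field itself depends on the mass, which is the reason why coexistence appears. The lattice index theorems of \cite{AFFMOY,APS} concern a fixed smooth field, and the bounds of \cite{HJL} require all plaquettes to be small. Averages of determinants were used for non-monotone random operators in \cite{ETV}. Our treatment of rough fields borrows the cell-by-cell construction of \cite{Luscher82}, the deformation argument of \cite{FF}, and hole filling \cite{Widman}.

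Finally, let us recall what is expected in physics. Aoki \cite{Aoki84} proposed a phase with broken parity and flavor symmetry and massless pions, which reaches zero coupling at the five masses above. From the chiral effective theory, Sharpe and Singleton \cite{SS} found two possibilities near the continuum limit (see also \cite{Creutz}): this phase, or a first-order transition with massive pions. The second has been observed with the plaquette action \cite{Farchioni}, so one should not expect a general theorem to exclude it. Golterman and Shamir \cite{GS} explained the regions between the five points by localization, and \cite{BS} is a recent review. The integers which label these regions for free fermions were found in \cite{GJK}. Our main theorem is a nonperturbative form of the Sharpe--Singleton alternative. It does not decide which of the two cases occurs.

The paper is organized as follows. Sec.~\ref{sec:index} defines the index. Sec.~\ref{sec:main} describes the lattice theory and states the main theorem, which is proved in Sec.~\ref{sec:proof}. In Sec.~\ref{sec:aoki} we relate it to the Aoki phase and the pion mass, and Sec.~\ref{sec:summary} is a summary. Three propositions on lattice gauge fields are proved in Appendix~\ref{app}.

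\section{An index without a spectral gap}
\label{sec:index}

\subsection{Wilson Dirac operator}

We set the lattice spacing to one. Our data are the following.
\begin{itemize}
\item $G$ is a compact, connected and simply connected Lie group, such as $SU(N)$. It has a bi-invariant Riemannian metric, and $|g|$ is the distance from $g$ to $1$.
\item $\varrho$ is a unitary representation of $G$ of dimension $r$.
\item A gauge field $U$ assigns $U(x,y)=U(y,x)^{-1}\in G$ to each link of $\Z^4$. We write $U_\ell$ for the variable of a link $\ell$, and $U_p$ for the holonomy around a plaquette $p$.
\item $\gamma,c_1,\dots,c_4$ are anticommuting self-adjoint involutions on $\C^4$.
\end{itemize}
On $\ell^2(\Z^4;\C^4\otimes\C^r)$ put $(U_j\phi)(x)=\varrho(U(x,x+e_j))\phi(x+e_j)$ and
\[
D_W=\sum_{j=1}^4\Big(c_j\frac{U_j-U_j^*}{2}+1-\frac{U_j+U_j^*}{2}\Big),
\qquad H=H(U,m)=\gamma(D_W+m).
\]
The operator $H$ is self-adjoint, and its blocks $H(x,y)$ between neighbors have norm one. For $U=1$ the symbol of $H^2$ is $\sum_j\sin^2p_j+(m+\sum_j(1-\cos p_j))^2$. This is affine in each $\cos p_j$, so the free spectral gap is
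\[
\Delta(m)=\min_{j=0,\dots,4}|m+2j| .
\]
For $m\notin[-8,0]$ the operator $H$ is invertible for every $U$. We consider only $-9\le m\le1$.

We write $|x|$ for the $\ell^1$ norm and $Q_n=\{|x|_\infty\le n\}$. Distances between links or plaquettes are those between their base points. The Hilbert--Schmidt norm is $\|\cdot\|_2$. For an invertible Hermitian matrix, $\eta$ is the number of positive eigenvalues minus the number of negative ones.

\subsection{The local index}

We allow the coordinate functions to be deformed. This freedom will be used to avoid the places where the quark propagator is large.

\begin{definition}\label{def:adapted}
Let $n\ge1$ be an integer and $\epsilon=10^{-4}$. Let $Y=(Y_1,\dots,Y_4)$, where $Y_j$ is a real function of the coordinate $x_j$. We say that $Y$ is \emph{adapted to $H$ at scale $n$} if, for each $j$,
\begin{enumerate}
\item[(a)] $|Y_j(t+1)-Y_j(t)|\le1$ and $|Y_j(t)-t|\le n/2$ for all $t\in\Z$;
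\item[(b)] $|\langle\phi,[H,Y_j]\phi\rangle|<\epsilon n^2\|H\phi\|^2$ for every $\phi\ne0$ supported in $Q_{2n}$.
\end{enumerate}
\end{definition}

Let $\Gamma_0,\dots,\Gamma_4$ be anticommuting self-adjoint involutions on a second copy of $\C^4$. For a finite set $\Omega\subset\Z^4$ let $H_\Omega$ be the compression of $H$ to $\Omega$, and put
\[
\LL=H_\Omega\otimes\Gamma_0+\kappa\sum_{j=1}^4Y_j\otimes\Gamma_j .
\]

\begin{lemma}\label{lem:localizer}
Suppose that $Y$ is adapted at scale $n$, that $\Omega\supset Q_{2n+1}$, and that $100\le\kappa n^2\le400$. Then $\LL$ is invertible, and $\eta(\LL)$ does not depend on the choice of such $Y$, $\Omega$ and $\kappa$.
\end{lemma}

\begin{proof}
We have
\[
\LL^2=H_\Omega^2+\kappa^2\sum_jY_j^2+\kappa B,\qquad
B=\sum_j[H_\Omega,Y_j]\otimes\Gamma_0\Gamma_j,
\]
and $\|B\|\le8$ by (a). Let $\chi$ be the function of $|x|_\infty$ which is $1$ up to $n+1$, is $0$ from $2n+1$ on, and is linear in between. For a vector $\psi$ let $\psi'$ be its restriction to the complement of $Q_n$. The operators $B-\chi B\chi$ and $[H,\chi]$ have entries only outside $Q_n$, and their norms are at most $16$ and $8/n$. Diagonalizing each $\Gamma_0\Gamma_j$ and using (b), we obtain
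\[
|\langle\psi,B\psi\rangle|\le4\epsilon n^2\|H\chi\psi\|^2+16\|\psi'\|^2
\le8\epsilon n^2\|H_\Omega\psi\|^2+(16+512\epsilon)\|\psi'\|^2 .
\]
Outside $Q_n$ we have $\sum_jY_j^2\ge n^2/4$. Therefore
\[
\|\LL\psi\|^2\ge(1-8\epsilon\kappa n^2)\|H_\Omega\psi\|^2
+\kappa\Big(\frac{\kappa n^2}{4}-16-512\epsilon\Big)\|\psi'\|^2 ,
\]
and both coefficients are positive. If $\LL\psi=0$, then $\psi$ is supported in $Q_n$ and $H\psi=0$. The strict inequality in (b) gives $\psi=0$.

The adapted $Y$ form a convex set, so $\eta(\LL)$ is independent of $Y$ and $\kappa$. The proof above is unchanged if all blocks $H(x,y)$ with $x$ or $y$ outside $Q_{2n+1}$ are multiplied by $t\in[0,1]$. At $t=0$ each site outside $Q_{2n+1}$ contributes a direct summand $\kappa\sum_jY_j\Gamma_j$, which has $\eta=0$. This proves independence of $\Omega$.
\end{proof}

\begin{definition}[Local index]
If an adapted $Y$ exists at scale $n$, we put $I_n(U,m)=\frac12\eta(\LL)\in\Z$. Otherwise $I_n(U,m)$ is undefined.
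\end{definition}

The function $I_n$ is gauge invariant and depends only on $m$ and the links in $Q_{2n+1}$. Condition (b) is a strict inequality on a finite-dimensional space. Hence \emph{each set $\{(U,m):I_n(U,m)=k\}$ is open}.

\subsection{The free field}

Let $k(m)$ be given by the following table.
\[
\begin{array}{c|cccccc}
m&<-8&(-8,-6)&(-6,-4)&(-4,-2)&(-2,0)&>0\\ \hline
k(m)&0&-r&3r&-3r&r&0
\end{array}
\]

\begin{lemma}\label{lem:free}
For one of the two choices of the sign of $\Gamma_0$, which we fix from now on, $I_n(1,m)=k(m)$ whenever $\epsilon n^2\Delta(m)^2>2$.
\end{lemma}

\begin{proof}
The functions $Y_j=x_j-\frac12$ are adapted at every such scale, because $\|[H,Y_j]\|\le2$. The value $\kappa=100/n^2$ is allowed at both scales $n$ and $2n$, so $I_n=I_{2n}$. Thus we may take $\kappa$ arbitrarily small, and then take $\Omega$ to be an arbitrarily large ball. In this regime the main theorem of \cite{LSB} states, for an invertible $H$, that $\frac12\eta(\LL)$ is the index pairing of the negative spectral projection of $H$ with $\sum_jY_j\Gamma_j$. Up to a universal sign this pairing is the second Chern number of the projection \cite[Ch.~6]{PSB}. For one free Wilson fermion that number is, up to a universal sign, $(-1)^j\binom3j$ on $-2j-2<m<-2j$ for $j=0,\dots,3$, and zero outside $[-8,0]$; see \cite{GJK} and \cite[Sec.~2.2.4]{PSB}.
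\end{proof}

\subsection{Random gauge fields}

\begin{definition}\label{def:bound}
Let $2<\alpha\le3$. A probability measure $\nu$ on the gauge fields on $\Z^4$ \emph{has the bound $(\alpha,M)$ at mass $m$} if, on some extension of the probability space, there are random matrices $\GG(x,y)=\GG(y,x)^*$ such that, for all $x$ and $z$,
\[
\sum_y\GG(x,y)H(y,z)=\delta_{xz},\qquad
\sum_y(1+|x-y|)^\alpha\,\E\|\GG(x,y)\|_2^2\le M .
\]
\end{definition}

The kernel $\GG$ need not define a bounded operator, and $0$ may belong to the spectrum of $H$.

\begin{theorem}\label{thm:index}
Suppose that $\nu$ has the bound $(\alpha,M)$ at mass $m$. Almost surely $I_{2^i}(U,m)$ is defined and independent of $i$ for all large $i$. Its value $\Ind(U,m)$ is almost surely unchanged when $U$ is translated by a unit vector. Moreover, there is a universal $n_0$ such that
\begin{equation}\label{eq:quasilocal}
\nu\big(I_n\text{ is defined and equals }\Ind\big)\ge1-C_\alpha Mn^{-(\alpha-2)/25}
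\end{equation}
for every power of two $n\ge n_0$.
\end{theorem}

\begin{proof}
Put $R=n^{1/25}$, and let $\GG_n$ be the matrix $(\GG(x,y))$ with $x,y\in Q_{4n+1}$. All pairs below are in this cube. Call a pair $(x,y)$ large if $\|\GG(x,y)\|_2>n^{7/4}$. Then
\[
\E\sum_{(x,y)\text{ large}}|x-y|\le CMn^{1/2},\qquad
\E\sum_{|x-y|>R}|x-y|^2\|\GG(x,y)\|_2^2\le CMn^4R^{2-\alpha}.
\]
By Markov's inequality, outside an event of probability $CMn^{-(\alpha-2)/25}$ the first sum is at most $n/4$ and the second is at most $(\epsilon n^2/3)^2$. Assume that this is the case.

Let $Y_j(0)=0$. Let the increment $Y_j(t+1)-Y_j(t)$ be $0$ if $x_j\le t<y_j$ for some large pair, and $1$ otherwise. Then $|Y_j(t)-t|\le n/4$, and the commutator $[Y_j,\GG_n]$ vanishes on all large pairs. Its part with $|x-y|\le R$ has norm at most $CR^5n^{7/4}=Cn^{39/20}$, by the Schur test. The remaining part has Hilbert--Schmidt norm at most $\epsilon n^2/3$. Thus $\|[Y_j,\GG_n]\|<\epsilon n^2$ for $n\ge n_0$.

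Let $\phi\ne0$ be supported in $Q_{4n}$. Then $f=H\phi$ is supported in $Q_{4n+1}$ and $\phi=\GG_nf$. In particular $f\ne0$, and
\[
|\langle\phi,[H,Y_j]\phi\rangle|=|\langle f,[Y_j,\GG_n]f\rangle|<\epsilon n^2\|H\phi\|^2 .
\]
Hence $Y$ is adapted at the scales $n$ and $2n$, and the choice $\kappa=100/n^2$ gives $I_n=I_{2n}$. Also, the translate of $Y$ by a unit vector is adapted at scale $n$ to the translate of $H$. By Lemma~\ref{lem:localizer} the translated field has the same $I_n$.

The exceptional probabilities are summable over $n,2n,4n,\dots$. Their sum gives \eqref{eq:quasilocal}, and the Borel--Cantelli lemma gives the other statements.
\end{proof}

\begin{corollary}\label{cor:continuity}
Let $m_i\to m$ and let $\nu_i\to\nu$ weakly. Suppose that all these measures have the same bound $(\alpha,M)$, each at its own mass. Then $\nu_i(\Ind=k)\to\nu(\Ind=k)$ for every $k\in\Z$.
\end{corollary}

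\begin{proof}
Since $\{I_n=k\}$ is open, $\liminf_i\nu_i(I_n(\cdot,m_i)=k)\ge\nu(I_n(\cdot,m)=k)$. Letting $n\to\infty$ and using \eqref{eq:quasilocal}, we get $\liminf_i\nu_i(\Ind=k)\ge\nu(\Ind=k)$. This holds for all $k$, and each distribution has total mass one.
\end{proof}

\begin{remark}
The corollary is false for $\alpha<2$. The free propagator is $O(|x-y|^{-3})$ uniformly for $m$ near $0$, so its moments of order $\alpha<2$ are bounded, while $k(m)$ jumps.
\end{remark}

\section{Lattice QCD and the main theorem}
\label{sec:main}

\subsection{Set up in finite volume}

We work on the torus $(\Z/L\Z)^4$ with $L$ even and large. The gauge field is periodic and the quarks are antiperiodic in each direction.

The gauge action is $S=\sum_xs_x$. Here $s_x$ is the translate to $x$ of a fixed gauge invariant Lipschitz function of the links within a distance $r_0$ of the origin. We assume that, for some positive constants,
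\begin{equation}\label{eq:action}
c\sum_{p\text{ based at }x}|U_p|^2\le s_x(U)\le C\sum_{\operatorname{dist}(p,x)\le r_0}|U_p|^2 .
\end{equation}
The basic example is the plaquette action $\sum_ps(U_p)$, where $s(g)=\operatorname{Re}\tr(1-g)$ in a faithful unitary representation.\footnote{The improved actions $(1+8\lambda)\sum_ps(U_p)-\lambda\sum_{\rm rect}s(U_{\rm rect})$ with $\lambda\ge0$ are also allowed. They are obtained from the plaquette action by adding, for each rectangle made of plaquettes $p$ and $p'$, the nonnegative term $\lambda(2s(U_p)+2s(U_{p'})-s(U_{\rm rect}))$.}

Let the number of flavors $N_f$ be $2$, or any larger even number. For $\beta\ge0$ and a twisted mass $h\in\R$, the distribution of the gauge field is
\[
d\mu=\frac1Z\,e^{-\beta S(U)}\,|F(U)|^{N_f}\prod_\ell dU_\ell,\qquad F(U)=\det(H-ih),
\]
where $dU_\ell$ is the normalized Haar measure. For $h=0$ the quark factor is $\det(D_W+m)^{N_f}$. The boundary condition ensures that $F(1)\ne0$ for all $m$ and $h$. Since $F$ is real analytic, it is nonzero almost everywhere. The quark propagator and the pion correlator are
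\[
\GG=(H-ih)^{-1},\qquad \Pi(x)=\E_\mu\|\GG(0,x)\|_2^2 .
\]
By Wick's rule, $\Pi(x)$ equals the two-point function $-\langle(\bar u\gamma d)(0)\,(\bar d\gamma u)(x)\rangle$ of the charged pion. Translation invariance gives $\E_\mu\|\GG(x,y)\|_2^2=\Pi(y-x)$.

\subsection{States and critical points}

In this subsection $h=0$. Fix a continuous curve of couplings $t\mapsto(\beta_t,m_t)$, where $t$ runs over a compact interval. The main example is $t=m$ with $\beta$ fixed. By periodic extension, the pair $\omega_{t,L}=(\mu,\Pi)$ is a point of the compact metrizable space
\[
\mathcal X=\{\text{probability measures on the gauge fields on }\Z^4\}\times[0,\infty]^{\Z^4}.
\]
For fixed $L$ it depends continuously on $t$, because $Z>0$ and $F\GG$ is a polynomial in the entries of $H$.

\begin{definition}
A \emph{state at $t$} is a limit $\omega=(\nu,\Pi)$ of points $\omega_{t_i,L_i}$ with $t_i\to t$ and $L_i\to\infty$. Its moments are $M_\alpha(\omega)=\sum_{x\in\Z^4}(1+|x|)^\alpha\Pi(x)$.
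\end{definition}

The measure $\nu$ of a state is invariant under translations and gauge transformations.

\begin{lemma}\label{lem:state}
If $M_\alpha(\omega)<\infty$ with $2<\alpha\le3$, then $\nu$ has the bound $(\alpha,M_\alpha(\omega))$ at mass $m_t$. In particular $\Ind$ is a translation invariant random variable in the state $\omega$.
\end{lemma}

\begin{proof}
Identify each torus with a cube centered at the origin, with the antiperiodic signs on the links which cross its boundary. Since $\Pi$ is finite everywhere, the joint distributions of $U$ and the matrices $\GG(x,y)$ are tight in the product topology. Take a convergent subsequence. The identities in Definition~\ref{def:bound} involve only finite sums and hold in the limit. Fatou's lemma gives $\E\|\GG(x,y)\|_2^2\le\Pi(y-x)$.
\end{proof}

\begin{definition}[Critical point]
We call $t$ \emph{critical} if at least one of the following holds.
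\begin{enumerate}
\item[(A)] There are states $\omega_i$ at points $t_i\to t$ such that $M_\alpha(\omega_i)\to\infty$ for every $\alpha>2$.
\item[(B)] There is a state at $t$, with $M_\alpha<\infty$ for some $\alpha>2$, in which $\Ind$ takes at least two values with positive probability.
\end{enumerate}
\end{definition}

In case (A) there is no bound $\Pi(x)\le Ce^{-c|x|}$, nor even a bound $C(1+|x|)^{-6-c}$, which holds uniformly near $t$. In case (B) the state is a mixture of translation invariant phases with different indices, and it has long-range order in the usual sense. To see this, let $q=\nu(\Ind=k)\in(0,1)$. Approximate the invariant function $\one_{\Ind=k}$ in $L^2(\nu)$ by a continuous gauge invariant function $O$ of finitely many links. Then the covariance of $O$ with every one of its translates is at least $q(1-q)/2$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
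For every $0<\delta<1$ there are positive constants $\beta_0,L_0,c,C$ with the following properties. Let $\mathcal R$ be the region $\beta>\beta_0$, $\Delta(m)>\delta$.
\begin{enumerate}
\item[(i)] For $(\beta,m)\in\mathcal R$, all $L\ge L_0$ and all $h$, we have $\Pi(x)\le Ce^{-c|x|}$. In every state with couplings in $\mathcal R$, $\Ind=k(m)$ almost surely. No point of $\mathcal R$ is critical.
\item[(ii)] Every continuous curve of couplings which joins two points of $\mathcal R$ with different values of $k(m)$ contains a critical point. The curve may pass through any values $\beta\ge0$.
\end{enumerate}
\end{theorem}

On a torus, $|x|$ denotes the distance to the origin. Applying the theorem to the lines of constant $\beta$, we obtain the statement announced in the introduction.

\begin{theorem}[Existence of the critical masses]\label{thm:critical}
For every $\beta>\beta_0$, each of the five intervals $[-2j-\delta,-2j+\delta]$, $j=0,\dots,4$, contains a critical mass $m_j(\beta)$, and there is no critical mass outside these intervals.
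\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

We fix $\delta$. The constants $c,C>0$ may change from line to line. They depend on $\delta$, $G$, $\varrho$, $N_f$ and the gauge action, but not on $\beta$, $m$, $h$ or $L$.

\subsection{Key properties of lattice gauge fields}
\label{sec:key}

We use three deterministic facts, which are proved in Appendix~\ref{app}. Each of them holds on all sufficiently large tori. The first is a variant of a bound in \cite{HJL}. The other two use that $G$ is simply connected.

\begin{proposition}[Gap]\label{prop:gap}
There is $\varepsilon_0>0$ such that $|H|\ge\delta/2$ whenever $\Delta(m)\ge\delta$ and $|U_p|\le\varepsilon_0$ for all $p$.
\end{proposition}

\begin{proposition}[Repair]\label{prop:repair}
There is an integer $b$ with the following property. Let $D(U)$ be the set of links within distance $8b$ of a plaquette with $|U_p|>b^{-2}$. For every $U$ there is a field $\tilde U$ which agrees with $U$ outside $D(U)$ and satisfies $|\tilde U_p|\le\varepsilon_0$ for all $p$.
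\end{proposition}

\begin{proposition}[Cost of a rough plaquette]\label{prop:cost}
For every $\varepsilon>0$ there are $R_\varepsilon$ and $a_\varepsilon>0$ such that, whenever $|U_p|\ge\varepsilon$, one can lower $S$ by at least $a_\varepsilon$ by changing only the links within distance $R_\varepsilon$ of $p$.
\end{proposition}

\subsection{Expansion of the quark propagator}

For a set of links $T$ and a field with $F(U)\ne0$, put
\[
\rho_T(U)=\max\big\{|F(U')|/|F(U)|:\ U'=U\text{ outside }T\big\}\ge1 .
\]
Let $\tau_x(T)$ be the least number of links in a connected subgraph of the lattice which contains $x$ and the base points of $T$. Walking around such a graph orders $T$ into a sequence which starts from $x$ and has total length at most $2\tau_x(T)$. Hence, for every $a>0$,
\begin{equation}\label{eq:trees}
\sum_{|T|=N}e^{-a\tau_x(T)}\le\Big(4\sum_{v\in\Z^4}e^{-a|v|/2}\Big)^N .
\end{equation}

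\begin{lemma}\label{lem:expansion}
If $\Delta(m)\ge\delta$ and $F(U)\ne0$, then
\[
\|\GG(x,y)\|_2\le e^{-c|x-y|}\sum_{T\subset D(U)}C^{|T|+1}e^{-c\tau_x(T)}\rho_T(U).
\]
\end{lemma}

\begin{proof}
Write $D=D(U)$ and $g=(H(\tilde U)-ih)^{-1}$. Propositions~\ref{prop:gap} and~\ref{prop:repair} give $\|g\|\le2/\delta$. Conjugation by $e^{3c|\,\cdot\,-y|}$ changes $H(\tilde U)$ by an operator of norm $O(c)$. So for small $c$ we have the Combes--Thomas bound $\|g(x,y)\|\le Ce^{-3c|x-y|}$.

Let $\iota_\ell$ be the inclusion of the space $\C^{8r}$ of vectors on the two ends of $\ell$. Then
\[
H(U)-H(\tilde U)=\sum_{\ell\in D}\iota_\ell v_\ell\iota_\ell^*=\iota v\iota^*,\qquad\|v_\ell\|\le2 .
\]
Let $K=v\iota^*g\iota$, a matrix on $\bigoplus_{\ell\in D}\C^{8r}$. For $T\subset D$, let $U^T$ be the field which equals $\tilde U$ on $T$ and $U$ elsewhere. The principal submatrix of $K$ on $D\setminus T$ satisfies
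\begin{equation}\label{eq:minor}
\det(1+K_{D\setminus T})=F(U^T)/F(\tilde U).
\end{equation}
Take basis vectors $e$ at $x$ and $e'$ at $y$. From $\GG=g-g\iota(1+K)^{-1}v\iota^*g$ we get
\[
\langle e,\GG e'\rangle\det(1+K)=\det\Big[\hat K+\begin{pmatrix}0&0\\0&1\end{pmatrix}\Big],\qquad
\hat K=\begin{pmatrix}e^*ge'&e^*g\iota\\ v\iota^*ge'&K\end{pmatrix}.
\]
Call the additional index $0$. We place its row at $x$ and its column at $y$, and every other index at the base point of its link. Then $|\hat K_{ij}|\le Ce^{-3cd_{ij}}$, where $d_{ij}$ is the distance from row $i$ to column $j$.

The determinant on the right is a sum over families of disjoint cycles of indices, one of which passes through $0$. A cycle of length $l\ge1$ has the weight $(-1)^{l-1}\prod\hat K_{ij}$. Call two cycles adjacent if they contain indices of the same link. Consider the connected component of the cycle through $0$, and let $T$ be the set of links that it visits. The other cycles form an arbitrary family on $D\setminus T$, and their sum is $\det(1+K_{D\setminus T})$. By \eqref{eq:minor},
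\[
\langle e,\GG e'\rangle=\sum_{T\subset D}W(T)\,\frac{F(U^T)}{F(U)},
\]
where $W(T)$ is the sum of the weights of the connected families which visit exactly $T$.

In a connected family, the sum of the distances $d_{ij}$ over all steps is at least $|x-y|$ and at least $\tau_x(T)$. The family is determined by giving, for each index $i$ which is $0$ or belongs to $T$, either its successor or the information that it is unused. Therefore
\[
|W(T)|\le e^{-c|x-y|-c\tau_x(T)}\prod_i\Big(1+C\sum_je^{-cd_{ij}}\Big)
\le e^{-c|x-y|-c\tau_x(T)}C^{|T|+1}.
\]
Since $|F(U^T)/F(U)|\le\rho_T$, the lemma follows.
\end{proof}

\subsection{A priori estimate for the pion correlator}

The next lemma is where the quark determinant is used. For a set of links $X$, let $S_X(U)$ be the minimum of $S$ over the fields which agree with $U$ outside $X$. Let $\E_X$ be the conditional expectation for $\mu$, given the links outside $X$.

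\begin{lemma}\label{lem:conditional}
For all large $\beta$, all $X$ and all $a\ge0$,
\[
\E_X\big[\one_{S-S_X\ge a}\ \rho_X^2\big]\le\beta^{C|X|}e^{-\beta a}.
\]
\end{lemma}

\begin{proof}
A link enters $8r$ rows of $H$. As a function of one link variable $g$, the power $F^{N_f/2}$ therefore lies in the space $\mathcal P$ of polynomials of degree at most $4rN_f$ in the entries of $\varrho(g)$ and their conjugates. This is a finite-dimensional, translation invariant space of analytic functions on the connected group $G$. So there is $q$ such that $P\in\mathcal P$ is determined by its Taylor polynomial of degree $q$ at $1$. If $\max|P|=1$, the root mean square of this Taylor polynomial on the ball of radius $t$ is at least $ct^q$, and the remainder is at most $Ct^{q+1}$. For small $t$ and every ball $B_t$ of radius $t$ in $G$, it follows that
\begin{equation}\label{eq:ball}
\max_G|P|^2\le t^{-C}\int_{B_t}|P|^2\,dg\qquad(P\in\mathcal P).
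\end{equation}

Fix the links outside $X$. Let $U^*$ be a field at which $S=S_X$, and let $F_*$ be the maximum of $|F|$. On the product of the balls of radius $1/\beta$ around the $U^*_\ell$, $\ell\in X$, we have $\beta S\le\beta S_X+C|X|$. Applying \eqref{eq:ball} to one link after another gives
\[
\int e^{-\beta S}|F|^{N_f}\prod_{\ell\in X}dU_\ell\ \ge\ \beta^{-C|X|}e^{-\beta S_X}F_*^{N_f}.
\]
This is the denominator of the conditional expectation. In the numerator, $\rho_X^2|F|^{N_f}\le F_*^{N_f}$. So the numerator is at most $e^{-\beta(S_X+a)}F_*^{N_f}$.
\end{proof}

\begin{theorem}[A priori estimate]\label{thm:apriori}
Let $\beta$ be large and $\Delta(m)\ge\delta$. If $0\le f\le1$ depends only on the links at distance at least $R\ge0$ from $x$, then
\[
\E_\mu\big[f\,\|\GG(x,y)\|_2^2\big]\le C\big(\E_\mu f+e^{-cR}\big)e^{-c|x-y|}.
\]
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:cost} with $\varepsilon=b^{-2}$, and put $R_1=8b+R_\varepsilon$. For a set of links $T$, let $X$ be the set of links within distance $R_1$ of $T$. Then $|X|\le C|T|$.

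Suppose that $T\subset D(U)$. Choose at least $|T|/C$ links of $T$ whose mutual distances exceed $2R_1+2r_0+8$. Within distance $8b$ of each there is a plaquette with $|U_p|>\varepsilon$. The changes provided by Proposition~\ref{prop:cost} take place in $X$ and affect disjoint sets of terms of the action. Hence $S-S_X\ge c|T|$. Since $\rho_T\le\rho_X$, Lemma~\ref{lem:conditional} gives, for large $\beta$,
\[
\E_X\big[\one_{T\subset D(U)}\,\rho_T^2\big]\le e^{-c\beta|T|}.
\]
If $\tau_x(T)<R-R_1$, then $f$ does not depend on the links in $X$. Thus the norm of $\one_{T\subset D(U)}\rho_T$ in $L^2(f\mu)$ is at most
\[
e^{-c\beta|T|/2}\big((\E_\mu f)^{1/2}+\one_{\tau_x(T)\ge R-R_1}\big).
\]
Insert this into Lemma~\ref{lem:expansion}, using Minkowski's inequality. For the second term, half of the exponent in $e^{-c\tau_x(T)}$ provides a factor $Ce^{-cR/2}$. By \eqref{eq:trees}, the remaining sums over $T$ are bounded uniformly for large $\beta$.
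\end{proof}

The choice $f=1$, $R=0$ gives the bound on $\Pi$ in Theorem~\ref{thm:main}(i).

\subsection{The index at weak coupling}

Let $(\nu,\Pi)$ be a state with couplings $(\beta,m)\in\mathcal R$. Since $\mathcal R$ is open, the estimates above hold along the sequence which defines the state. Thus $M_3<\infty$, and Lemma~\ref{lem:state} provides $\GG$ and $\Ind$. Suppose that $A=\{\Ind=k\}$ has positive probability. We must show that $k=k(m)$.

Choose continuous functions $0\le f_i\le1$ of finitely many links which converge to $\one_A$ in $L^1(\nu)$. Since $A$ and $\nu$ are translation invariant, we may translate the $f_i$ so that the links on which they depend go to infinity. Apply Theorem~\ref{thm:apriori} to $f_i$, pass to the infinite volume by Fatou's lemma, and let $i\to\infty$. The result is
\[
\E\big[\|\GG(x,y)\|_2^2\bigm|A\big]\le Ce^{-c|x-y|}.
\]
So $\nu(\,\cdot\mid A)$ has the bound $(3,M)$, where $M$ is independent of $\beta$, $m$, the state and $k$. By \eqref{eq:quasilocal} we can fix $n$, independent of all of these, such that $\epsilon n^2\delta^2>2$ and
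\begin{equation}\label{eq:twothirds}
\nu(I_n=k\mid A)\ge2/3 .
\end{equation}

The level sets of $I_n$ are open, and the set of masses with $\Delta(m)\ge\delta$ is compact. By Lemma~\ref{lem:free} and the axial gauge, there is $\varepsilon>0$ such that $I_n(U,m)=k(m)$ whenever $|U_p|\le\varepsilon$ for all $p\subset Q_{2n+1}$. Apply Proposition~\ref{prop:cost} with this $\varepsilon$, and Lemma~\ref{lem:conditional} with $X$ the set of links within distance $R_\varepsilon$ of $p$. The conditional probability of $|U_p|>\varepsilon$ is at most $\beta^{C|X|}e^{-\beta a_\varepsilon}$. Using the functions $f_i$ as before, we find the same bound for $\nu(|U_p|>\varepsilon\mid A)$. For $\beta_0$ large enough this gives
\[
\nu(I_n=k(m)\mid A)\ge2/3 .
\]
Together with \eqref{eq:twothirds}, this shows $k=k(m)$.

The bound on $\Pi$ excludes (A) in $\mathcal R$, and we have just excluded (B). This proves Theorem~\ref{thm:main}(i).

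\subsection{Existence of a critical point by contradiction}

Let a curve as in Theorem~\ref{thm:main}(ii) be parametrized by $t\in[0,1]$, and suppose that it has no critical point. The set
\[
\mathcal S=\{(t,\omega):\ \omega\text{ is a state at }t\}\subset[0,1]\times\mathcal X
\]
is closed by a diagonal argument, and hence compact.

Since (A) fails at $t$, there is $i$ such that $M_{2+1/i}\le i$ for all states at points within $1/i$ of $t$. Otherwise a sequence of counterexamples would satisfy (A), because $M_\alpha$ increases with $\alpha$. By compactness of $[0,1]$, there are $\alpha\in(2,3]$ and $M$ such that $M_\alpha\le M$ on all of $\mathcal S$.

Since (B) fails, $\Ind$ is almost surely constant in each state. It thus defines a function $\mathcal S\to\Z$, which is continuous by Lemma~\ref{lem:state} and Corollary~\ref{cor:continuity}. By part (i), it has one value $k_0$ on all states at $t=0$, and a different value on all states at $t=1$. The sets
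\[
\mathcal S_0=\{\Ind=k_0\},\qquad\mathcal S_1=\mathcal S\setminus\mathcal S_0
\]
are compact and disjoint. Choose disjoint open neighborhoods $O_0$ and $O_1$ of them in $[0,1]\times\mathcal X$.

Every limit point of pairs $(t,\omega_{t,L})$ with $L\to\infty$ belongs to $\mathcal S$. For large $L$, the continuous curve $t\mapsto(t,\omega_{t,L})$ therefore lies in $O_0\cup O_1$. For the same reason it starts in $O_0$ and ends in $O_1$. This contradicts the connectedness of $[0,1]$, and Theorem~\ref{thm:main} is proved.

For Theorem~\ref{thm:critical}, take the segment from $m=-2j-1$ to $m=-2j+1$ at fixed $\beta$. Its ends have different values of $k(m)$, and by part (i) its critical points satisfy $|m+2j|\le\delta$. \qed

\section{Relation to the Aoki phase and the pion mass}
\label{sec:aoki}

For $N_f=2$, the order parameter of the Aoki phase is the expectation of $\bar\psi\,i\gamma\tau_3\psi$ in the limit $L\to\infty$ followed by $h\to0$.

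\begin{corollary}
In the region $\mathcal R$ we have $|\langle\bar\psi\,i\gamma\tau_3\psi\rangle|\le C|h|$ uniformly in $L$. Thus, for $\beta>\beta_0$, the Aoki phase is contained in the five intervals of Theorem~\ref{thm:critical}.
\end{corollary}

\begin{proof}
By Wick's rule the absolute value equals $2|h|\,\E_\mu\tr(H^2+h^2)^{-1}(0,0)=2|h|\sum_x\Pi(x)$.
\end{proof}

For the standard action, the transfer matrix turns (A) into a statement on the pion mass.

\begin{corollary}\label{cor:pion}
Let $G=SU(N)$ with quarks in the fundamental representation, and let $S$ be the plaquette action. Let $\delta<1/2$ and $\beta>\beta_0$. In every state with $m>-1/2$ the pion mass
\[
m_\pi=-\lim_{t\to\infty}t^{-1}\log\Pi(te_4)\in[0,\infty]
\]
exists. At the critical mass $m_0(\beta)$, either there are states with $m\to m_0(\beta)$ and $m_\pi\to0$, or phases with different indices coexist.
\end{corollary}

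\begin{proof}
For $m>-1/2$ the hopping parameter $1/(8+2m)$ is less than $1/7$. For hopping parameters below $1/6$, L\"uscher \cite{Luscher77} constructs a positive transfer matrix $\mathsf T$. The quark field is represented by canonical fermion operators smeared with a matrix whose norm is bounded uniformly in our range of masses. Hence, for $x=(\mathbf x,t)$ with $0<t<L$,
\[
\Pi(x)=\frac{\Tr\big(\mathsf T^{L-t}\,\hat\pi(\mathbf x)^*\,\mathsf T^t\,\hat\pi(\mathbf 0)\big)}{\Tr\mathsf T^L},
\qquad\|\hat\pi(\mathbf x)\|^2\le C .
\]
For $\mathbf x=\mathbf 0$ the right side is log-convex in $t\in[0,L]$ and at most $C$ at both ends. The Cauchy--Schwarz inequality gives $\Pi(\mathbf x,t)\le\Pi(\mathbf 0,t)$. These properties pass to the states. So $m_\pi$ exists, and by hypercubic symmetry
\[
\Pi(x)\le Ce^{-m_\pi|x|_\infty}\qquad(x\ne0).
\]
The identity $H\GG=1$ bounds $\Pi(0)$ in terms of the neighboring values. Therefore $M_3\to\infty$ forces $m_\pi\to0$.
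\end{proof}

\section{Summary and discussion}
\label{sec:summary}

We have shown that lattice QCD with dynamical Wilson quarks has an integer-valued order parameter, which is defined whenever the pion correlator decays a little faster than that of free massless quarks. At weak coupling it takes the values $0,r,-3r,3r,-r,0$ as the mass decreases. Each change of value requires a divergence of the moments of the pion correlator, or a coexistence of phases. No admissibility condition is imposed on the gauge field, and nothing is assumed about confinement, a glueball gap, or uniqueness of the state.

Several questions remain. We have not shown that parity and flavor are broken in case (A), nor that the scalar condensate jumps in case (B). The compactness argument in Proposition~\ref{prop:cost} gives no rate for the convergence $m_j(\beta)\to-2j$, whereas perturbation theory predicts a shift of order $1/\beta$. We also use positivity of the quark factor, so an odd number of flavors is not covered.

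\appendix
\section{Proof of the propositions in Sec.~\ref{sec:key}}
\label{app}

\subsection{Proof of Proposition~\ref{prop:gap}}

Suppose not. Then there is a sequence of tori, fields with $\max_p|U_p|\to0$, and masses converging to some $m$ with $\Delta(m)\ge\delta$, such that each $H$ has an eigenvalue in $[-\delta/2,\delta/2]$. Consider the $C^*$-algebra of bounded sequences of operators, modulo those whose norms tend to zero. In this algebra the unitaries $U_1,\dots,U_4$ commute. With the Dirac matrices they define a $*$-homomorphism from $C(T^4)\otimes M_4(\C)$, which maps the free symbol at mass $m$ to the class of our sequence. Let $f$ be continuous, supported in $(-\delta,\delta)$, and equal to $1$ on $[-\delta/2,\delta/2]$. Then $f$ vanishes on the spectrum of the free symbol, so $\|f(H)\|\to0$. This is a contradiction. \qed

\subsection{Filling a box}

The group $G$ is simply connected, and $\pi_2(G)=0$ as for every compact Lie group. We use the following extension theorem \cite[Secs.~1 and 5]{LS}: a $\lambda$-Lipschitz map from a subset of $\R^3$ to a compact $2$-connected Riemannian manifold extends to a $C\lambda$-Lipschitz map on $\R^3$, where $C$ depends only on the manifold.

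\begin{lemma}\label{lem:fill}
Let $Q=\prod_{i=1}^d[0,b_i]$ be a lattice box with $d\in\{2,3,4\}$ and $1\le b\le b_i\le2b$. Let $U$ be a gauge field on $\partial Q$, and let $0\le a\le a_0$. If $d=2$, assume that the holonomy satisfies $|U(\partial Q)|\le a$. If $d\ge3$, assume that $|U_p|\le a/b^2$ on $\partial Q$. Then $U$ extends to $Q$ with $|U_p|\le Ca/b^2$, where $C$ depends only on $G$ and $a_0$.
\end{lemma}

\begin{proof}
We first find a gauge on $\partial Q$ in which $|U_\ell|\le Ca/b$. Call such a gauge small. For $d=2$, distribute the holonomy evenly over the boundary links.

For $d\ge3$, the axial gauge on each facet is small. We glue these gauges in the order
\[
x_1=0,\ \dots,\ x_d=0,\ x_1=b_1,\ \dots,\ x_d=b_d .
\]
Suppose that $g$ is a small gauge on the union of the earlier facets and $g'$ is one on the next facet. On the intersection, $gg'^{-1}$ changes by at most $Ca/b$ along each link. The intersection is a union of facets of the new facet, and by our ordering it is never just a pair of opposite ones. Its path metric is therefore comparable to the Euclidean metric. So $gg'^{-1}$ has a $Ca/b$-Lipschitz extension $u$ to the new facet, and $ug'$ extends $g$ as a small gauge.

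In the small gauge write $U_\ell=\exp A_\ell$ with $|A_\ell|=|U_\ell|$. For every Lie algebra valued $1$-cochain $A$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:bch}
\big|\,|(\exp A)_p|-|(dA)_p|\,\big|\le C\max_{\ell\subset p}|A_\ell|^2 .
\end{equation}
(When the maximum is not small, this follows from the triangle inequality.) Thus $|A|\le Ca/b$ and $|dA|\le Ca/b^2$ on $\partial Q$.

Let $P_i$ be the following operator on the $1$-cochains of $Q$. On links in direction $i$ its value is zero. On the other links it interpolates linearly in $x_i$ between the values at $x_i=0$ and $x_i=b_i$. These operators commute. The cochain
\[
\bar A=\Big(1-\prod_{i=1}^d(1-P_i)\Big)A
\]
uses only the boundary values of $A$, and equals $A$ on $\partial Q$. It is a sum of boundedly many terms $\pm\varphi\,\mathrm{pr}^*A$. Here $\mathrm{pr}$ is the coordinate projection to a proper face, and $\varphi$ is a function with $0\le\varphi\le1$ whose differences along links are at most $1/b$. Hence $|\bar A|\le Ca/b$ and $|d\bar A|\le Ca/b^2$. By \eqref{eq:bch}, $\exp\bar A$ is the required extension, after the gauge transformation is undone.
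\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}

Divide each circle of the torus into intervals with lengths in $[b,2b]$, and take the product cell decomposition. Keep $U$ on the $1$-cells and on every closed cell in which all plaquettes satisfy $|U_p|\le b^{-2}$. Refill the other cells by Lemma~\ref{lem:fill}, in order of increasing dimension, starting with $a=\diam G$ for the $2$-cells. After three steps we have $|\tilde U_p|\le C/b^2$ everywhere, with $C$ independent of $b$. Choose $b$ so that $C/b^2\le\varepsilon_0$. A link is changed only if it lies in a cell which contains a plaquette with $|U_p|>b^{-2}$. \qed

\subsection{Proof of Proposition~\ref{prop:cost}}

Call a field on $\Z^4$ a ground state if no change of finitely many links lowers the action.

\begin{lemma}\label{lem:flat}
A ground state satisfies $U_p=1$ for all $p$.
\end{lemma}

\begin{proof}
In this proof $Q_R$ denotes the solid cube in $\R^4$. Put $\EE(R)=\sum_{p\subset Q_R}|U_p|^2$, and let $1\le R'<R$ be integers. We compare $U$ with a field which is refilled on a Whitney decomposition.

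\emph{The decomposition.} Let $\lambda(y)=\max(1,R-|y|_\infty)$. Shift the dyadic grids of meshes $1,2,4,\dots$ by a common integer vector, which is uniformly distributed modulo a power of two larger than $R$. The maximal dyadic cubes whose side is at most the minimum of $\lambda$ on the cube form a tiling $\mathcal W$ of $\R^4$. Since $\lambda$ is $1$-Lipschitz in the sup norm,
\begin{equation}\label{eq:whitney}
2^j\le\lambda<2^{j+2}\quad\text{on every cube of $\mathcal W$ with side $2^j$.}
\end{equation}
In particular, all cubes with side larger than one lie in the interior of $Q_R$.

Call a face of a cube of $\mathcal W$ a cell if its relative interior meets no smaller cube of $\mathcal W$. Distinct cells have disjoint relative interiors. If the relative interior of a face does meet a smaller cube, then it is also a face of a dyadic ancestor of that cube, and so it is tiled by faces of smaller cubes. By induction every face is a union of cells of the same dimension. By \eqref{eq:whitney}, cells which meet have comparable sides.

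\emph{The comparison field.} Keep $U$ on the $1$-cells, and fill the cells of dimensions $2$, $3$ and $4$ in turn by Lemma~\ref{lem:fill}. The new field $U'$ differs from $U$ only in $Q_R$. On a cube of side $2^j$ it satisfies
\[
|U'_p|\le C4^{-j}\max_f|U(\partial f)|,
\]
where $f$ runs over the $2$-cells of that cube. The cube contains $O(16^j)$ plaquettes, so the sum of $|U'_p|^2$ over it is at most $C\max_f|U(\partial f)|^2$. Since $U$ is a ground state, \eqref{eq:action} now gives
\begin{equation}\label{eq:compare}
\EE(R)\le C\sum_{p\subset Q_{R+r_1}}|U'_p|^2\le C\sum_{f\subset Q_{R+r_1}}|U(\partial f)|^2 ,
\end{equation}
where the integer $r_1$ depends only on $r_0$.

\emph{The average over the shift.} For a $2$-cell of side $2^j$ we have $|U(\partial f)|^2\le4^j\sum_{p\subset f}|U_p|^2$. A given plaquette lies in the $2$-skeleton of the grid of mesh $2^j$ with probability $4^{-j}$, and \eqref{eq:whitney} allows at most two values of $j$ for it. The cells which do not meet $Q_{R'}$ thus contribute on average at most $2(\EE(R+r_1)-\EE(R'))$ to the last sum in \eqref{eq:compare}.

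A $2$-cell which meets $Q_{R'}$ contributes at most $(\diam G)^2$, and its side satisfies $2^j>(R-R')/4$. For each $j$ the mean number of such cells is at most $C(R'/2^j)^2(1+R'/2^j)^2$. Summing over $j$, we arrive at
\begin{equation}\label{eq:hole}
\EE(R')\le C_1\big(\EE(R+r_1)-\EE(R')\big)+C_1(u^2+u^4),\qquad u=\frac{R'}{R-R'} .
\end{equation}

\emph{Hole filling.} Put $\vartheta=C_1/(1+C_1)$, and choose $\sigma>1$ with $\vartheta\sigma^4<1$. For large $R'$ take $R=\lfloor\sigma R'\rfloor-r_1$. Then $u$ is bounded, and \eqref{eq:hole} gives $\EE(R')\le\vartheta\,\EE(\lfloor\sigma R'\rfloor)+C$. Iterating this and using the trivial bound $\EE(R)\le CR^4$, we find that $\EE(\infty)<\infty$. Next let $R\to\infty$ in \eqref{eq:hole} with $R'$ fixed, to get
\[
\EE(R')\le C_1\big(\EE(\infty)-\EE(R')\big).
\]
Letting $R'\to\infty$ gives $\EE(\infty)=0$.
\end{proof}

Suppose that Proposition~\ref{prop:cost} fails on $\Z^4$ for some $\varepsilon$. After translating and passing to a subsequence, there are a plaquette $p$ and fields $U^{(i)}$ with $|U_p^{(i)}|\ge\varepsilon$ whose action cannot be lowered by $1/i$ by changes within distance $i$ of $p$. A subsequence converges on every link. The limit is a ground state, because a change of finitely many links which lowers its action would also lower that of $U^{(i)}$ by a fixed amount for large $i$. But the limit has $|U_p|\ge\varepsilon$, contrary to Lemma~\ref{lem:flat}. This proves the proposition on $\Z^4$. The statement is local, so it holds on all sufficiently large tori. \qed

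\end{document}
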